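\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}

\title{Density and spectrum of the non-equilibrium steady state\\
of three pinned oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

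\begin{document}
\maketitle

\begin{abstract}
We consider three harmonically coupled oscillators with pinning potential
$|q|^{2k}/2k$. The outer two are attached to heat baths with frictions
$\gamma_0,\gamma_2$ and temperatures $T_0,T_2$. Hairer and Mattingly proved that
an invariant measure $\mu$ exists for $k>3/2$, and conjectured a trichotomy for
the spectrum of the generator in $L^2(\mu)$. We prove their conjecture for this
chain, for all $k>3/2$ and arbitrary temperatures. The resolvent is compact if
$k<2$. If $k=2$ it is not compact, but there is a spectral gap, and we compute
the edge of the essential spectrum exactly. If $k>2$, the essential spectrum
contains zero.

We also find the logarithmic asymptotics of the density of $\mu$. At high energy
the middle oscillator has temperature
$(\gamma_0T_0+\gamma_2T_2)/(\gamma_0+\gamma_2)$. The main tool for the spectral
results is a Harnack inequality for the density which is uniform in the energy.
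\end{abstract}

\section{Introduction}

The relaxation of a Hamiltonian system in contact with one heat bath is naturally
studied through the spectrum of its generator in $L^2(\mu)$, where $\mu$ is the
Gibbs measure \cite{Vil09}. With two baths at different temperatures there is no
formula for $\mu$, so that the Hilbert space itself is not explicitly known. We
address this problem for the simplest chain in which energy can be trapped away
from the baths:
\begin{equation}\label{e:main}
\begin{aligned}
dq_j&=p_j\,dt, &&j=0,1,2,\\
dp_i&=\bigl(-V'(q_i)+q_1-q_i-\gamma_ip_i\bigr)\,dt+\sigma_i\,dw_i, &&i=0,2,\\
dp_1&=\bigl(-V'(q_1)+q_0+q_2-2q_1\bigr)\,dt.
\end{aligned}
\end{equation}
Here $V(q)=|q|^{2k}/2k$, the $w_i$ are independent Wiener processes, and
$\sigma_i^2=2\gamma_iT_i$ with $\gamma_i,T_i>0$. We write $(Q,P)=(q_1,p_1)$ and
$U(q)=V(q)+q^2/2$. The Hamiltonian is then
\[
H=e_0+e_2+E+Q^2-Q(q_0+q_2),\qquad e_i=\frac{p_i^2}2+U(q_i),\qquad
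E=\frac{P^2}2+V(Q).
\]
The Markov semigroup of \eqref{e:main} is denoted by $\CP_t$ and its generator by
$\CL$.

Chains whose coupling grows at least as fast as their pinning have a unique
steady state, which is approached exponentially fast
\cite{EPR99,EH00,RT02,CEHR18}. For $k>1$ the pinning in \eqref{e:main} dominates.
Energy placed in the middle oscillator then forms a \emph{breather}, which
oscillates too fast to exchange much energy with its neighbours. The main theorem
of Hairer and Mattingly \cite[Section~5]{HM09} provides, for $k>3/2$, a Lyapunov
function of polynomial growth, and hence an invariant measure $\mu$. Related
averaging techniques were later applied to a pair of oscillators with a bath at
infinite temperature \cite{Hai09} and to short chains of rotors
\cite{CEP15,CE16}.

In \cite[Section~2.2]{HM09} one also finds a conjecture on the spectrum of $\CL$
in $L^2(\mu)$, for chains of any length. For three oscillators it predicts a
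compact resolvent if $k<2$, a spectral gap without compactness if $k=2$, and
essential spectrum at $0$ if $k>2$. The two negative statements are proved in
\cite[Section~3]{HM09} in the spaces $L^2(e^{-\beta H})$. These spaces include
$L^2(\mu)$ when $T_0=T_2$, but not otherwise.

For a non-reversible process, a Lyapunov function does not by itself give a gap
in $L^2(\mu)$, because the time-reversed process must be controlled too
\cite{Kul09,KM12}. Estimates relative to a non-explicit steady state are known for
Langevin equations with friction on every momentum \cite{IOS19,Mon25} and for
weakly anharmonic chains \cite{Men20,Lu26}. Neither setting includes
\eqref{e:main}.

To state our results, set
\[
\Gamma=\gamma_0+\gamma_2,\qquad T_*=\frac{\gamma_0T_0+\gamma_2T_2}{\Gamma}.
\]
Let $\tilde Q$ be the periodic solution of $\tilde Q''=-V'(\tilde Q)$ with
$\tilde Q(0)=0$ and $\tilde Q'(0)=\sqrt2$. Let $\tilde\Phi$ be its primitive of
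mean zero, and let $\kappa$ be the mean of $\tilde\Phi^2$. This is the constant
$\kappa_k$ of \cite{HM09}, where the numerical value $0.6355$ is found for $k=2$.

\begin{theorem}\label{t:density}
Let $k>3/2$. The unique invariant probability measure $\mu$ of \eqref{e:main} has
a positive density $\rho$ satisfying
\[
-\log\rho=\frac{e_0}{T_0}+\frac{E}{T_*}+\frac{e_2}{T_2}+o(H)
\qquad\text{as } H\to\infty .
\]
\end{theorem}

In particular, $\mu(E>r)=\exp(-r/T_*+o(r))$. As in \cite{HM09}, the essential
spectrum $\sigma_e(\CL)$ is the set of $z$ for which $z-\CL$ is not semi-Fredholm.

\begin{theorem}\label{t:spectrum}
Let $k>3/2$, let $\gamma_0,\gamma_2,T_0,T_2>0$ be arbitrary, and consider $\CP_t$
and $\CL$ on $L^2(\mu)$.
\begin{enumerate}
\item If $k<2$, then $\CP_t$ is compact for every $t>0$, and $\CL$ has compact
resolvent.
\item If $k=2$, then $-\lambda_*\in\sigma_e(\CL)\subset\{\operatorname{Re}z\le-\lambda_*\}$,
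where
\[
\lambda_*=\frac{\Gamma\kappa}{4T_*}
=\frac{(\gamma_0+\gamma_2)^2\,\kappa}{4(\gamma_0T_0+\gamma_2T_2)}.
\]
In particular, the resolvent is not compact.
\item If $k>2$, then $0\in\sigma_e(\CL)$.
\end{enumerate}
In the first two cases there are $c,C>0$ such that
$\|\CP_tf-\mu(f)\|\le Ce^{-ct}\|f\|$ for all $f\in L^2(\mu)$ and $t\ge0$.
\end{theorem}

This settles the conjecture for the chain, and for the whole range of $k$, covered
by the main theorem of \cite{HM09}. We do not settle it for longer chains or for
$1<k\le3/2$. Our proof uses that there is a single fast angle, and that the
breather displaces its neighbours by a bounded amount.

Several ingredients are borrowed. The correctors are those of \cite{HM09,Hai09}.
Time reversal was used to estimate steady states of chains, at low temperature, in
\cite{RT00}. Coupling by change of measure comes from \cite{ATW06,GW12}, and
doubling of variables from the theory of viscosity solutions \cite{CIL92}. The new
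step is the Harnack inequality of Theorem~\ref{t:harnack}.

Section~\ref{s:formal} explains the constants $T_*$ and $\lambda_*$ informally.
Section~\ref{s:effective} derives an effective dynamics for the process and for an
approximation of its time reversal. Theorem~\ref{t:density} is proved in
Section~\ref{s:measure}, the Harnack inequality in Section~\ref{s:harnack}, and
Theorem~\ref{t:spectrum} in Section~\ref{s:spectrum}.

\section{A formal calculation}\label{s:formal}

This section only serves as motivation, except for the notation
\[
\alpha=\frac12-\frac1{2k}\in\Bigl(\frac16,\frac12\Bigr),\qquad
\nu=\frac2k-1=1-4\alpha .
\]
A breather of energy $E$ has amplitude of order $E^{1/2k}$ and frequency of order
$E^\alpha$. It adds to both $p_0$ and $p_2$ the same fast oscillation $\Phi$, with
$\dot\Phi\approx Q$ and mean square $\kappa E^\nu$. Bath $i$ does the work
$-\gamma_i\Phi^2\,dt+\sigma_i\Phi\,dw_i$ on this oscillation. The energy $J$ of
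the breather should therefore obey
\[
dJ\approx-\Gamma\kappa J^\nu\,dt+\sqrt{2\Gamma T_*\kappa J^\nu}\,dw .
\]
The invariant density of this diffusion decays like $e^{-J/T_*}$. For $k=2$ its
generator is conjugate to $\Gamma\kappa T_*\partial_J^2-\lambda_*$, whose
essential spectrum ends at $-\lambda_*$.

The difficulty is that the adjoint of $\CP_t$ in $L^2(\mu)$ involves the ratio of
the values of $\rho$ at the two ends of a trajectory. For $k=2$ the energy changes
by $O(1)$ per unit time. We thus need $\rho$ up to \emph{bounded} factors, on
windows of bounded width at arbitrarily high energy. Theorem~\ref{t:density} is
far too crude for this.

\section{Effective dynamics}\label{s:effective}

The index $i$ always ranges over $\{0,2\}$. We set $\beta_i=1/T_i$ and
$\beta_*=1/T_*$, and write $f\les g$ for $f\le Cg$. Unless stated otherwise,
$o(\cdot)$ refers to the limit $H\to\infty$. All error terms are locally bounded.
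We use the notation $|\nabla f|^2=\sum_i\gamma_iT_i(\partial_{p_i}f)^2$.

A \emph{force} is a pair $b=(b_0,b_2)$ of $C^1$ functions with polynomially
bounded derivatives and $|b|\les1+\sqrt H$. We denote by $\CL_b$ the generator of
\eqref{e:main} with $-\gamma_ip_i$ replaced by $b_i$. Solutions do not explode,
since $\CL_bH\les1+H$. One has $\CL_be^f=e^f(\CL_bf+|\nabla f|^2)$.

\subsection{Scalings and correctors}

Since $V\in C^3$, the formulas $Q=E^{1/2k}\tilde Q(\varphi)$ and
$P=E^{1/2}\tilde Q'(\varphi)$ define $C^3$ coordinates $(E,\varphi)$ on
$\R^2\setminus\{0\}$, with $\varphi$ periodic. Setting $F=q_0+q_2-2Q$, the
equations of motion give
\begin{equation}\label{e:angle}
\dot E=PF,\qquad \dot\varphi=E^\alpha-\frac{\tilde Q(\varphi)F}{2k\sqrt E}.
\end{equation}
Let $\tilde\Psi$ and $\tilde\Xi$ be the mean-zero primitives of $\tilde\Phi$ and
$\tilde\Phi^2-\kappa$. Fix a smooth nondecreasing $\zeta$ that equals $0$ on
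$(-\infty,1]$ and $1$ on $[2,\infty)$. With $\chi=\zeta(4E/(1+H))$, set
\[
\Phi=\chi E^{\frac12-2\alpha}\tilde\Phi(\varphi),\qquad
\Psi=\chi E^{\frac12-3\alpha}\tilde\Psi(\varphi),\qquad
\Xi=\chi E^{1-5\alpha}\tilde\Xi(\varphi).
\]
The function $\Psi$ is bounded because $k>3/2$. The slow variables and the two
corrected energies are
\begin{gather*}
\bar q_i=q_i-\Psi,\qquad \bar p_i=p_i-\Phi,\qquad
\bar e_i=\tfrac12\bar p_i^2+U(\bar q_i),\\
D=1+\bar e_0+\bar e_2,\qquad J=H-\bar e_0-\bar e_2 .
\end{gather*}
Under the momentum flip $\iota(q,p)=(q,-p)$, the function $\Phi$ is odd and $\Psi$
is even. Hence $D$ and $J$ are invariant under $\iota$.

We say that $f\in C^2$ has \emph{order} $m$ if
$|\partial_q^{n}\partial_p^{n'}f|\les(1+H)^{m-|n|/2k-|n'|/2}$ for
$|n|+|n'|\le2$. In that case $\CL_bf=O((1+H)^{m+\alpha})$. The orders of
$\Phi,\Psi,\Xi$ are the exponents in their definitions. Both $\bar e_i-e_i$ and
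$J-E$ have order $1-2\alpha$.

On the \emph{breather region} $\CB=\{E>(1+H)/2\}$ we have $\chi=1$ and
$D\les H\les E$. Outside $\CB$ we have $D\gtrsim H$. Set
\[
\Lambda=(1+E)^\nu,\qquad a=(1+E)^{\frac12-3\alpha}.
\]
We call $f$ \emph{negligible}, and write $f\approx0$, if
\[
|f|\les a\,\bigl(D+D^{\frac12+2\alpha}\bigr)\ \text{ on }\CB,\qquad
f=o(H)\ \text{ outside }\CB .
\]
Every negligible function is $o(D)$. Since $a/\Lambda=(1+E)^{-1/2k}$, we also have
\begin{equation}\label{e:small}
f\approx0\quad\Longrightarrow\quad f=o(\Lambda)\ \text{ on }\{D\les H^{1/4k}\}.
\end{equation}

A force is \emph{admissible} if $b_i=-\gamma_ip_i+O((1+H)^{\nu/2})$ everywhere
and, for some constants $c_i,c_i'$,
\[
b_i=-\gamma_i\bar p_i+c_i\Phi+c_i'\Psi\ \text{ on }\CB,\qquad c_0+c_2=-\Gamma .
\]
The force in \eqref{e:main} is admissible, with $c_i=-\gamma_i$ and $c_i'=0$.

\begin{lemma}\label{l:ident}
If $b$ is admissible, then
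\begin{align*}
\CL_b\bar e_i&\approx\gamma_iT_i-\gamma_i\bar p_i^2+c_i\bar p_i\Phi,\\
\CL_b(\bar p_i\bar q_i)&\approx\bar p_i^2-\bar q_iU'(\bar q_i)
   -\gamma_i\bar p_i\bar q_i+c_i\bar q_i\Phi,\\
\CL_bJ&\approx-\Gamma\Phi^2+\textstyle\sum_i(c_i'\Phi\Psi-\gamma_i\bar p_i\Phi),\\
\CL_b\Xi&\approx\Phi^2-\kappa\Lambda,
\end{align*}
and $\CL_b(\bar p_i\Psi)\approx\bar p_i\Phi+c_i\Phi\Psi$,
$\CL_b(\bar q_i\Psi)\approx\bar q_i\Phi$, $\CL_b\Psi^2\approx2\Phi\Psi$.
\end{lemma}

\begin{proof}
On $\CB$, the functions $\Phi,\Psi,\Xi$ depend only on $(Q,P)$, and
\[
\CL_b\Phi=Q+F\partial_P\Phi,\qquad \CL_b\Psi=\Phi+F\partial_P\Psi,\qquad
\CL_b\Xi=\Phi^2-\kappa E^\nu+F\partial_P\Xi .
\]
Since $|F|\les E^{1/2k}$ there, the three terms containing $F$ are $O(a)$.
Moreover, $U'(q_i)-U'(\bar q_i)=O(aD^{2\alpha})$. Hence, on $\CB$,
\[
d\bar q_i=\bigl(\bar p_i+O(a)\bigr)dt,\qquad
d\bar p_i=\bigl(-U'(\bar q_i)-\gamma_i\bar p_i+c_i\Phi+O(aD^{2\alpha})\bigr)dt
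+\sigma_i\,dw_i .
\]
All the claims on $\CB$ follow from It\^o's formula and from
$\CL_bH=\sum_i\bigl((\bar p_i+\Phi)b_i+\gamma_iT_i\bigr)$.

Outside $\CB$, terms that are $O(H^{1-\alpha})$ can be discarded. Comparing orders,
we may therefore set $\Phi=\Psi=\Xi=0$ and replace $J$ by $E$. Up to such terms,
$\CL_be_i=-\gamma_ip_i^2$, $\CL_b(p_iq_i)=p_i^2-q_iU'(q_i)$ and $\CL_bE=0$, which
gives the claims.
\end{proof}

A \emph{corrector} is a linear combination $\Theta$ of $\bar p_i\Psi$,
$\bar q_i\Psi$ and $\Psi^2$. It has order $1-3\alpha$ and satisfies
$|\Theta|\les\sqrt D$. By Lemma~\ref{l:ident}, every linear combination of
$\bar p_i\Phi$, $\bar q_i\Phi$ and $\Phi\Psi$ equals $\CL_b\Theta$ for some
corrector $\Theta$, up to a negligible function.

\begin{proposition}\label{p:energies}
For every admissible $b$ there are $C^2$ functions $\CD\ge1$ and $\tilde J$ with
the following properties.
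\begin{enumerate}
\item $\CD=D+O(D^{1-\alpha})$, \ $\CL_b\CD\le C-c\CD$ for some $c>0$, and
$|\nabla\CD|^2\les\CD$.
\item $\tilde J-J-\Gamma\Xi$ is a corrector, $\CL_b\tilde J\approx-\Gamma\kappa\Lambda$,
and $|\nabla\tilde J|^2\les(1+H)^\nu$. If $k\ge2$, then
$|\nabla\tilde J|^2\approx\Gamma T_*\Phi^2$.
\end{enumerate}
In particular, $\tilde J-E$ has order $1-2\alpha$, and $\tilde J+\CD=H+o(H)$.
\end{proposition}

\begin{proof}
Take $\CD=C+\sum_i(\bar e_i+\eps\bar p_i\bar q_i)+\Theta$, with
$0<\eps<\min_i\gamma_i$ and $C$ large. The corrector $\Theta$ is chosen to cancel
the terms containing $\Phi$ in Lemma~\ref{l:ident}. The first claim follows from
$qU'(q)\ge2U(q)$ and $|\bar p_i\bar q_i|\les D^{1-\alpha}$.

Take $\tilde J=J+\Gamma\Xi+\Theta'$, where $\Theta'$ cancels the sum over $i$ in
$\CL_bJ$. Then $\partial_{p_i}\tilde J=\Phi+O(a)$ on $\CB$. Everywhere,
$\partial_{p_i}\tilde J=\partial_{p_i}(\tilde J-E)=O((1+H)^{\nu/2})$.
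\end{proof}

\subsection{Time reversal}

The noise in \eqref{e:main} is additive and the drift has divergence $-\Gamma$.
The stochastic flow therefore has Jacobian $e^{-\Gamma t}$. Its inverse, conjugated
by $\iota$, has the law of the flow with force $b_i=+\gamma_ip_i$. Denote the
corresponding generator and expectation by $\check\CL$ and $\check\E$. The adjoint
of $\CP_t$ with respect to Lebesgue measure is then given by
\begin{equation}\label{e:dual}
(\CP_t^\dagger f)(\iota x)=e^{\Gamma t}\,\check\E_xf(\iota X_t).
\end{equation}
We look for the invariant density in the form $\rho\circ\iota=e^{-W}h$. For a given
$W$, set
\[
\hat b_i=\gamma_ip_i-2\gamma_iT_i\,\partial_{p_i}W,\qquad \hat\CL=\CL_{\hat b},
\]
\[
\CV=\Gamma-\check\CL W+|\nabla W|^2=\Gamma-\hat\CL W-|\nabla W|^2 .
\]

\begin{proposition}\label{p:W}
There is a corrector $\Theta$ such that, for
$W=\beta_0\bar e_0+\beta_2\bar e_2+\beta_*J+\Theta$, the force $\hat b$ is
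admissible and $\CV\approx0$.
\end{proposition}

\begin{proof}
On $\CB$, $\partial_{p_i}W$ is the sum of $\beta_i\bar p_i+\beta_*\Phi$ and a
multiple of $\Psi$. Everywhere, it equals $\beta_ip_i+O((1+H)^{\nu/2})$. Thus
$\hat b$ is admissible for every $\Theta$, with $c_i=\gamma_i(1-2T_i\beta_*)$.

Let $\hat\CL_0$ and $\CV_0$ correspond to $\Theta=0$. Lemma~\ref{l:ident} gives
\[
\CV_0\approx\sum_i\gamma_i(\beta_*-\beta_i)\bar p_i\Phi
+\Gamma\beta_*(1-T_*\beta_*)\Phi^2 .
\]
The last term vanishes because $\beta_*=1/T_*$. For general $\Theta$ one has
$\CV=\CV_0-\hat\CL_0\Theta+|\nabla\Theta|^2$, and $|\nabla\Theta|^2\approx0$. It
remains to choose $\Theta$ with $\hat\CL_0\Theta\approx\CV_0$.
\end{proof}

We fix this $W$, and note that
\begin{equation}\label{e:Wasym}
W=\beta_0e_0+\beta_*E+\beta_2e_2+o(H).
\end{equation}
Write $\hat\E$ for the expectation associated with $\hat\CL$. By \eqref{e:dual} and
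Girsanov's theorem, for $f\ge0$,
\begin{equation}\label{e:FK}
e^{W(x)}\,\CP_t^\dagger\bigl((e^{-W}f)\circ\iota\bigr)(\iota x)
=\hat\E_x\bigl[e^{\int_0^t\CV}f(X_t)\bigr]=:\CT_tf(x),
\end{equation}
where $\int_0^t\CV$ stands for $\int_0^t\CV(X_r)\,dr$. The semigroup $\CT_t$
preserves $\int fe^{-W}dx$.

\subsection{Exponential moments}\label{s:exp}

In this subsection $k\le2$, so that $0\le\nu<1/3$, and $\CL_b$ is either $\CL$ or
$\hat\CL$. For $\nu'\in\{\nu,\nu/2\}$, set
\[
g_{\nu'}(r)=\int_0^r\zeta(v)\,v^{-\nu'}dv\ \ (r\ge0),\qquad
g_{\nu'}(r)=0\ \ (r<0),\qquad s=g_{\nu'}(\tilde J).
\]
We claim that
\begin{equation}\label{e:s}
\CL_bs=-\Gamma\kappa(1+E)^{\nu-\nu'}+o(D),\qquad |\nabla s|^2\le C+o(D),\qquad
|s-g_{\nu'}(J)|\les\sqrt D,
\end{equation}
and that $|\nabla s|^2=\Gamma T_*\Phi^2+o(D)$ if $k=2$.

Indeed, the first two derivatives of $g_{\nu'}$ are bounded. Where $D\ge\sqrt H$,
the claims follow from $(1+H)^\nu=o(D)$ and $|\Xi|\les\sqrt D$. Where
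$D<\sqrt H$, both $J$ and $\tilde J$ equal $E(1+O(E^{-2\alpha}))$. The claims then
follow from Proposition~\ref{p:energies}, since $\nu-\nu'<2\alpha$,
$\nu\le2\nu'$ and $1-5\alpha-\nu'<0$.

Let $f=\theta\CD+\lambda s$. By Young's inequality,
$|\nabla f|^2\le(\theta^2+\theta^{3/2})|\nabla\CD|^2+(1+\sqrt\theta)\lambda^2|\nabla s|^2$.
Hence there are $c_*,C_*>0$ such that, for small $\theta>0$ and every
$\lambda\in\R$,
\begin{equation}\label{e:diff}
e^{-f}\CL_be^f\le C_*\theta-2c_*\theta\CD-\lambda\Gamma\kappa(1+E)^{\nu-\nu'}
+(1+\sqrt\theta)\lambda^2|\nabla s|^2+o(D).
\end{equation}

\begin{lemma}\label{l:exp}
Let $\theta>0$ be small, $t>0$, $m\ge0$, and
$\theta_t=\theta\bigl(1-\frac12\min\{c_*t,1\}\bigr)$. For the process generated by
$\CL_b$, set
\[
\CI(x)=\E_x\exp\Bigl(m\int_0^t|\CV|+\theta\CD(X_t)-\theta_t\CD(x)
+\lambda\bigl(s(X_t)-s(x)\bigr)\Bigr).
\]
\begin{enumerate}
\item If $\nu'=\nu$ or $\lambda\ge0$, then $\CI$ is bounded.
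\item If $k<2$, $\nu'=\nu/2$ and $\lambda>0$, then $\CI(x)\to0$ as $x\to\infty$.
\item If $k=2$, then $\displaystyle\limsup_{x\to\infty}\CI(x)\le
\exp\bigl(t\bigl(C_*\theta-\Gamma\kappa\lambda
+(1+\sqrt\theta)\Gamma\kappa T_*\lambda^2\bigr)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta(r)$ increase linearly from $\theta_t$ to $\theta$ on $[0,t]$, so that
$\theta'(r)\le c_*\theta(r)$. Apply It\^o's formula and \eqref{e:diff} to
$\exp\bigl(m\int_0^r|\CV|+\theta(r)\CD(X_r)+\lambda s(X_r)\bigr)$. As $\CV=o(D)$,
the ratio of its drift to its value is at most
\begin{equation}\label{e:rate}
C_*\theta-\tfrac12c_*\theta\CD-\lambda\Gamma\kappa(1+E)^{\nu-\nu'}
+(1+\sqrt\theta)\lambda^2|\nabla s|^2+o(D).
\end{equation}
In case~1 this is bounded above, which proves the claim. In case~2 it tends to
$-\infty$ as $H\to\infty$. In case~3 we multiply the exponential by
$\exp(-(1+\sqrt\theta)\lambda^2\Gamma T_*\Xi)$, which tends to $1$ as
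$H\to\infty$. By Lemma~\ref{l:ident}, this replaces $|\nabla s|^2$ by
$\Gamma\kappa T_*$ in \eqref{e:rate}.

These observations give the required bounds on the event that $X$ stays in
$\{H>n\}$ up to time $t$, with an error that vanishes as $n\to\infty$. For fixed
$n$, the complementary event has probability tending to $0$ as $x\to\infty$,
because $\CL_b(1+H)^{-1}\les(1+H)^{-1}$. Its contribution tends to $0$ by the
Cauchy--Schwarz inequality and case~1, applied with $(2m,2\theta,2\lambda)$.
\end{proof}

\section{The invariant measure}\label{s:measure}

\subsection{Transition probabilities}

The potential is not smooth unless $k$ is an integer, so we replace H\"ormander's
theorem by an explicit coupling.

\begin{lemma}\label{l:flat}
Fix a force $b$ and $t>0$, and let $X$ be the solution starting at $x$. For every
$y$ there is a continuous adapted process $u$ such that the solution $Y$ starting
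at $y$ and driven by $w+\int u$ satisfies $Y_t=X_t$.

Moreover, there is $m$ such that the following holds with
$\varsigma=\min\{1,2k-3\}$. If $|x-y|\le1\le n$, then
$|u_r|+|Y_r-X_r|\les n^m|x-y|^\varsigma$ as long as $H(X)$ has not exceeded $n$.
\end{lemma}

\begin{proof}
We set $q_j^Y=q_j^X+z_j$ and $p_j^Y=p_j^X+\dot z_j$. Here $z_0$ and $z_1$ are
polynomials in time of degrees $3$ and $7$, and
\[
z_2=\ddot z_1+V'(Q^X+z_1)-V'(Q^X)+2z_1-z_0 .
\]
The equation for $p_1^Y$ then holds. The initial values of
$z_0,\dot z_0,z_1,\dot z_1$ are dictated by $y-x$. We choose those of $\ddot z_1$
and $\dddot z_1$ so that $z_2$ and $\dot z_2$ also start at the correct values. We
require all six quantities to vanish at time $t$. This determines both
polynomials and gives $Y_t=X_t$.

Since $V\in C^3$ and $Q^X$ is $C^2$ in time, $z_2$ is $C^2$ in time. The equation
for $p_i^Y$ holds if
\begin{equation}\label{e:u}
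\sigma_iu_i=\ddot z_i+\Delta\bigl(U'(q_i)-Q-b_i\bigr),\qquad
\text{where }\Delta f=f(Y)-f(X).
\end{equation}
The bound follows because $V'''$ is locally $\varsigma$-H\"older, with polynomially
growing constant.
\end{proof}

Stop $u$ when $\int|u|^2$ reaches a given level, and apply Girsanov's theorem.
Letting the level tend to infinity shows that the laws of $X_t$ for different
starting points are mutually equivalent. Taking a small level shows that they
depend continuously on the starting point in total variation.

By \eqref{e:dual}, $\int\CP_t(x,S)\,dx=e^{\Gamma t}|S|$ for Borel sets $S$. Hence
all the measures $\CP_t(x,\cdot)$ are equivalent to Lebesgue measure. By Girsanov's
theorem, the same is true for every force. In particular, \eqref{e:main} has at
most one invariant probability measure, since distinct ergodic invariant measures
are mutually singular.

\subsection{Barriers}

Here and in Section~\ref{s:harnack}, $\CD$ and $\tilde J$ are the functions
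associated with $\hat\CL$. By Proposition~\ref{p:energies} and \eqref{e:Wasym}, we
can fix $\bar\theta>0$ so small that $e^{\bar\theta H-W}$ is integrable and that
$\bar G=e^{3\bar\theta(\tilde J+\CD)}$ satisfies
$(\hat\CL+2|\CV|)\bar G\les\bar G$.

A \emph{barrier} is a $C^2$ function $G$ such that $1\le G\les e^{\bar\theta H}$
and $(\hat\CL+|\CV|)G\le-1$ outside a compact set.

\begin{proposition}\label{p:barrier}
If a barrier exists, then \eqref{e:main} has an invariant probability density
$\rho=(e^{-W}h)\circ\iota$, where $\CT_th=h$ everywhere for all $t>0$. For every
barrier $G$ one has $G^{-1}\les h\les G$.
\end{proposition}

\begin{proof}
Let $K$ be a closed ball outside which the inequality for $G$ holds, and let $\tau$
be its hitting time. By It\^o's formula,
\begin{equation}\label{e:super}
\hat\E_x\tau\le G(x),\qquad
\hat\E_x\bigl[e^{\int_0^{\tau\wedge t}|\CV|}G(X_{\tau\wedge t})\bigr]\le G(x),\qquad
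\hat\E_x\bigl[e^{\int_0^t|\CV|}G(X_t)\bigr]\le e^{Ct}G(x).
\end{equation}
Since $G^2\les\bar G$, the second moment of $e^{\int_0^1|\CV|}G(X_1)$ is bounded
for $x\in K$. The laws of $X_1$ for $x\in K$ form a compact set in total variation.
They are therefore uniformly absolutely continuous with respect to $e^{-W}dx$.

Let $0\le f\le mG$ and $x\in K$. For every $\eps>0$, the Cauchy--Schwarz inequality
gives
\[
\CT_1f(x)\les m\Bigl(\hat\E_x\frac{f}{mG}(X_1)\Bigr)^{1/2}
\le m\Bigl(\eps+\frac{C_\eps}m\int fe^{-W}\Bigr)^{1/2}.
\]
Choosing $\eps$ small, we obtain
\begin{equation}\label{e:LY}
\CT_1f\le\frac m2+C\int fe^{-W}\qquad\text{on }K .
\end{equation}

Set $f_t=\CT_t\one_K$ and $m(t)=\sup_{r\le t}\sup_Kf_r$, which is finite by
\eqref{e:super}. Stopping at $\tau$ shows that $f_r\le m(t)G$ everywhere for
$r\le t$. Since $\int f_re^{-W}$ is constant, \eqref{e:LY} gives
$m(t)\le m(1)+m(t)/2+C$. Thus $f_t\les G$ uniformly in $t$.

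As $Ge^{-W}$ is integrable, the time averages of $f_te^{-W}$ have a nonzero weak
limit point in $L^1$. After normalisation it is of the form $he^{-W}$, with
$h\les G$ and $\CT_th=h$ almost everywhere. The kernels are absolutely continuous,
so replacing $h$ by $\CT_1h$ makes both statements true everywhere. By uniqueness
of $\mu$, this function $h$ does not depend on $G$.

The strong Markov property shows that
\begin{equation}\label{e:M}
M_t=e^{\int_0^t\CV}h(X_t)
\end{equation}
is a martingale, and that it may be stopped at bounded stopping times. Next,
\[
\bigl(\hat\E_x\sqrt{(h\wedge1)(X_1)}\,\bigr)^2\le h(x)\,\hat\E_xe^{\int_0^1|\CV|}.
\]
The left side is continuous and positive in $x$, so $\inf_Kh>0$. Finally, by
Fatou's lemma, Jensen's inequality and \eqref{e:super},
\[
h(x)\ge\hat\E_xM_\tau\ge\frac{\inf_Kh}{\hat\E_xe^{\int_0^\tau|\CV|}}
\ge\frac{\inf_Kh}{G(x)} .\qedhere
\]
\end{proof}

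\begin{proof}[Proof of Theorem~\ref{t:density}]
For each small $\theta>0$ we construct a barrier with $\log G\le C\theta H+C_\theta$,
where $C$ does not depend on $\theta$. Then $\log h=o(H)$, and \eqref{e:Wasym}
concludes the proof.

\emph{The case $k\le2$.} Take $\nu'=\nu$ and $N=(C_*+2)/(\Gamma\kappa)$. By
\eqref{e:diff}, if $\theta$ is small then
\begin{equation}\label{e:G}
G=e^{\theta\CD+N\theta s}\qquad\text{satisfies}\qquad
(\hat\CL+|\CV|)G\le-\theta G
\end{equation}
outside a compact set.

\emph{The case $k>2$.} Take for $G$ a large multiple of $G_1+G_2$, where
\[
G_1=e^{\theta\tilde J},\qquad G_2=\frac{e^{\theta\CD}}{1+\tilde J^2}\,G_1 .
\]
Since $\Lambda$ and $|\nabla\tilde J|$ are bounded, Proposition~\ref{p:energies}
gives, for small $\theta$,
\[
(\hat\CL+|\CV|)G_1\le CDG_1,\qquad
(\hat\CL+|\CV|)G_2\le(C-cD)G_2\le\frac{C'G_1}{1+\tilde J^2}.
\]
Let $H$ be large. Where $D\ge H^{1/4k}$, the term $-cDG_2$ dominates all the
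others. Where $D<H^{1/4k}$, \eqref{e:small} improves the first bound to
$-c\Lambda G_1$. This term dominates, because $\tilde J^{-2}=o(\Lambda)$ there. In
both regions the total tends to $-\infty$.
\end{proof}

\section{A Harnack inequality at high energies}\label{s:harnack}

In this section $3/2<k\le2$, all processes are generated by $\hat\CL$, and
$s=g_\nu(\tilde J)$.

\begin{theorem}\label{t:harnack}
For every $\delta>0$ there is $C$ such that, for all $x,y\in\R^6$,
\[
|\log h(x)-\log h(y)|\le C+\delta\bigl(D(x)+D(y)+|g_\nu(J(x))-g_\nu(J(y))|\bigr).
\]
\end{theorem}

\subsection{Coupling two breathers}

For a large energy $j$, set
\[
\omega=j^\alpha,\qquad A=j^{1/2k},\qquad B=j^{\nu/2}.
\]
Then $\sqrt j=\omega A$, $A=\omega B$ and $1\le B\le\omega$.

We first note that the process stays near a breather of energy $j$. Given
$R,\eps,t_0>0$, there is $R_1$ such that the following holds for all large $j$. If
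$\CD(x)\le R$ and $|\tilde J(x)-j|\le RB$, then with probability at least $1-\eps$,
\begin{equation}\label{e:conf}
\CD(X_t)\le R_1,\qquad |\tilde J(X_t)-j|\le R_1(B+B^2t),\qquad\text{for all }t\le t_0 .
\end{equation}
The first bound follows from $\hat\CL e^{\theta\CD}\les e^{\theta\CD}$. The second
follows from Doob's inequality, since $\tilde J$ has drift and quadratic variation
$O(B^2)$ per unit time as long as $\CD$ is bounded and $|\tilde J-j|\le j/2$.
While \eqref{e:conf} holds, we have $X_t\in\CB$ and, by \eqref{e:angle},
\begin{equation}\label{e:fast}
E=j\bigl(1+O(\omega^{-2})\bigr),\qquad
\dot\varphi=\omega\bigl(1+O(\omega^{-2})\bigr),\qquad |\CV|\le1 .
\end{equation}

The next lemma couples any two points of the section
\[
\Sigma(j,R)=\{x\in\CB:\ \varphi=0,\ \CD\le R,\ |\tilde J-j|\le RB\}
\]
at a cost that does not depend on $j$.

\begin{lemma}\label{l:couple}
There is $t_0>0$ such that, for all $R,\eps>0$, there are $C$ and $j_0$ with the
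following property. Let $j\ge j_0$ and $x,y\in\Sigma(j,R)$, and let $X$ start at
$x$. There is an adapted $u$ with $|u|\le C$ such that the solution $Y$ starting at
$y$ and driven by $w+\int u$ satisfies, with probability at least $1-\eps$,
\[
Y_{t_0}=X_{t_0},\qquad |\CV(X_t)|\le1,\quad|\CV(Y_t)|\le1\qquad(t\le t_0).
\]
\end{lemma}

\begin{proof}
We switch off the control if $X$ violates \eqref{e:conf}, so we may assume that
\eqref{e:conf} holds. Constants may depend on $R_1$ but not on $j$. As before,
$\Delta f=f(Y)-f(X)$, and functions without a superscript are evaluated at $X$. Set
$z_i=\Delta q_i$ and $z=z_0+z_2$. By \eqref{e:u}, we are free to prescribe the
accelerations $v_i=\ddot z_i$.

\emph{Step 1: coordinates for the difference.} Let $I=E+Q^2$ and $f=q_0+q_2$. By
\eqref{e:angle},
\[
\dot I=Pf,\qquad \dot\varphi=\Omega(I,\varphi)-\frac{\tilde Q(\varphi)f}{2k\sqrt E},
\qquad \Omega=E^\alpha+\frac{\tilde Q(\varphi)^2}{kE^\alpha}.
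\]
For $I=j(1+O(\omega^{-2}))$, the relation $I=E+E^{1/k}\tilde Q(\varphi)^2$ gives
\begin{equation}\label{e:Omega}
\partial_I\Omega=\frac{\alpha\omega}j\bigl(1+O(\omega^{-2})\bigr),\qquad
\partial_\varphi\Omega=O(\omega^{-1}).
\end{equation}
Define $Z=(z_0,\dot z_0,z_2,\dot z_2,\eta,\xi)$, where
\[
\eta=\frac{\Delta I-Qz+\Phi\dot z}B,\qquad
\xi=\frac jA\,\Delta\varphi-\Bigl(\alpha-\frac1{2k}\Bigr)\tilde\Phi(\varphi)\,z .
\]
As long as $Z$ stays bounded, we have $|\Delta I|\les A|Z|$ and
$|\Delta\varphi|\les A|Z|/j$. Consequently
\begin{equation}\label{e:Delta}
|\Delta Q|+|\Delta P|+|\Delta\Phi|+|\Delta\Psi|\les|Z|/\omega,\qquad
|u|\les|v_0|+|v_2|+|Z| .
\end{equation}
In particular $D(Y)$ stays bounded, $Y$ stays in $\CB$, and $|\CV(Y)|\le1$ for
large $j$.

We check that $|Z(0)|\les1$. On $\Sigma(j,R)$ we have $Q=0$, so that $I=E$ and
$J=E+\sum_i(e_i-\bar e_i)$. Moreover
$e_i-\bar e_i=\bar p_i\Phi+\frac12\Phi^2+O(1)$ and $|\Xi|\les B^2/\omega\le B$.
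Therefore $j=E+\Phi^2+O(B)$. It follows first that $E=j+O(B^2)$, and then that
\[
\Phi=B\tilde\Phi(0)+O(B\omega^{-4}),\qquad E=j-B^2\tilde\Phi(0)^2+O(B).
\]
Hence, initially, $\Delta I=O(B)$ and $z_i,\dot z_i=O(1)$. Since also
$\Delta\varphi=0$, the claim follows.

\emph{Step 2: equations for the difference.} We have
$\frac d{dt}\Delta I=Pz+f^Y\Delta P$ and $\dot\Phi=Q+F\partial_P\Phi$, so that
\[
B\dot\eta=\Phi\,(v_0+v_2)+f^Y\Delta P+\dot z\,F\partial_P\Phi .
\]
Since $f^Y=O(1)$ and $F\partial_P\Phi=O(B/\omega)$, this gives
\begin{equation}\label{e:eta}
\dot\eta=\tilde\Phi(\varphi)(v_0+v_2)+O\bigl((|Z|+|v_0|+|v_2|)/\omega\bigr).
\end{equation}
By \eqref{e:Omega},
\[
\frac jA\,\frac d{dt}\Delta\varphi
=\frac{\alpha\,\Delta I}B-\frac{\omega}{2k}\tilde Q(\varphi)z+O(|Z|/\omega).
\]
Here $\Delta I/B=\eta+\omega\tilde Q(\varphi)z-\tilde\Phi(\varphi)\dot z+O(|Z|/\omega)$.
By \eqref{e:fast}, the terms of size $\omega$ cancel in $\dot\xi$, and we obtain
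\begin{equation}\label{e:xi}
\dot\xi=\alpha\eta-\Bigl(2\alpha-\frac1{2k}\Bigr)\tilde\Phi(\varphi)\dot z+O(|Z|/\omega).
\end{equation}

\emph{Step 3: contraction.} On a time interval $[n,n+1]$, take
\[
v_i=l_i(t)+\tilde\Phi(\varphi)\,l_1(t).
\]
The functions $l_0,l_1,l_2$ are affine in $t$ and linear in $Z(n)$. They are chosen
so that the three double integrators
\begin{equation}\label{e:lin}
\ddot z_i=l_i,\qquad \dot\eta=2\kappa l_1,\quad \dot\xi=\alpha\eta
\end{equation}
are steered from $Z(n)$ to $0$ at time $n+1$. For the true dynamics, Gronwall's
inequality gives $|Z|\les|Z(n)|$ on $[n,n+1]$. For large $j$ the constant does not
depend on the bound assumed for $Z$ in Step~1, which justifies that assumption.

Let $\pi$ be continuous and periodic with mean zero, and let $l$ be Lipschitz. By
\eqref{e:fast} and an integration by parts,
\[
\Bigl|\int_n^t\pi(\varphi)\,l\,dr\Bigr|\les\frac{\sup|l|+\sup|\dot l|}\omega,
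\qquad t\in[n,n+1].
\]
Apart from terms that are $O(|Z(n)|/\omega)$, the true equations differ from
\eqref{e:lin} by
\[
\tilde\Phi l_1,\qquad \tilde\Phi\,(l_0+l_2)+2(\tilde\Phi^2-\kappa)l_1,\qquad
\text{and a multiple of }\tilde\Phi\dot z .
\]
The integral estimate applies to each of these. Thus $|Z(n+1)|\les|Z(n)|/\omega$.

After $n_0$ such steps, \eqref{e:Delta} gives $|Y-X|\les\omega^{-n_0}$. We finish
by applying Lemma~\ref{l:flat} on $[n_0,n_0+1]$. Choosing $n_0$ so that
$j^m\omega^{-n_0\varsigma}\to0$, both $u$ and $Y-X$ are small on this last interval.
The lemma holds with $t_0=n_0+1$.
\end{proof}

\subsection{Doubling the variables}

\begin{proof}[Proof of Theorem~\ref{t:harnack}]
Fix a small $\theta$, let $G$ be the barrier \eqref{e:G}, and set
\[
\Pi(x,y)=\exp\bigl(\theta\CD(x)+\theta\CD(y)+N\theta|s(x)-s(y)|\bigr),\qquad
S(x,y)=\frac{h(x)}{h(y)\,\Pi(x,y)} .
\]
Since $\theta$ is arbitrarily small, it suffices by \eqref{e:s} to show that $S$ is
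bounded. Let
\[
S_n=\sup\{S(x,y):\ \min\{s(x),s(y)\}\le n\}.
\]
This is finite for each $n$, because $G^{-1}\les h\les G$. We will find a level
$s_0$ and a constant $C$ such that
\begin{equation}\label{e:goal}
S_n\le\max\{S_{s_0},\,C+S_n/2\}\qquad\text{for all }n\ge s_0,
\end{equation}
which proves the theorem. We take $s_0$ so large that \eqref{e:G} holds on
$\{s\ge s_0\}$, and increase it once more at the end.

\emph{Step 1: reduction to points on the same level.} Suppose that
$s(x)>s(y)\ge s_0$. Start the process at $x$, and let $\tau$ be the hitting time of
the level set $\{s=s(y)\}$. By \eqref{e:G}, the process
$e^{\theta t+\int_0^t|\CV|}G(X_t)$ stopped at $\tau$ is a supermartingale. As
$h\les G$, we have $\hat\E_x[M_t;\tau>t]\to0$, with $M$ as in \eqref{e:M}. Therefore
\[
h(x)=\hat\E_xM_\tau\le G(x)\sup_{\{s=s(y)\}}h/G .
\]
This says that $S(x,y)\le\sup\{S(x',y):s(x')=s(y)\}$.

If $s(y)>s(x)\ge s_0$, we start the process at $y$ and stop it on $\{s=s(x)\}$. By
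Jensen's inequality,
\[
h(y)\ge\frac{\inf_{\{s=s(x)\}}hG}{\hat\E_y[e^{\int_0^\tau|\CV|}G(X_\tau)]}
\ge\frac{\inf_{\{s=s(x)\}}hG}{G(y)} .
\]
Thus $S(x,y)\le\sup\{S(x,y'):s(y')=s(x)\}$. It remains to consider pairs with
$s(x)=s(y)\in[s_0,n]$.

\emph{Step 2: large boundary energy.} For every $x'$ we have
\begin{equation}\label{e:envelope}
\frac{h(x)}{S_n\Pi(x,x')}\le h(x')\le S_n\,h(y)\,\Pi(x',y).
\end{equation}
Insert the upper bound into $h(x)=\hat\E_xM_1$, and apply the first part of
Lemma~\ref{l:exp} with $t=1$ and $\lambda=\pm N\theta$. We obtain
\[
S(x,y)\le CS_n\,e^{-(\theta-\theta_1)\CD(x)} .
\]
Inserting the lower bound into $h(y)=\hat\E_yM_1$ and using Jensen's inequality
gives the same estimate with $\CD(y)$ in place of $\CD(x)$. Hence there is $R$,
independent of $n$ and $s_0$, such that $S(x,y)\le S_n/2$ unless both $\CD(x)$ and
$\CD(y)$ are at most $R$.

\emph{Step 3: bounded boundary energy.} Now let $\CD(x),\CD(y)\le R$ and
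$\tilde J(x)=\tilde J(y)=j$. Note that $j$ is large if $s_0$ is. Suppose that
$\CD(x')\le R'$ and $|\tilde J(x')-j|\le R'B$. Then \eqref{e:envelope}, the
Cauchy--Schwarz inequality and Lemma~\ref{l:exp} give, for every event
$\mathcal A$,
\begin{equation}\label{e:bad}
\hat\E_{x'}[M_t;\mathcal A]\le C(R',t)\,S_n\,h(y)\,\hat\Prob_{x'}(\mathcal A)^{1/2}.
\end{equation}

By \eqref{e:fast}, the angle reaches $0$ within a time $O(1/\omega)$, and
$B^2/\omega\le B$. So \eqref{e:conf} shows that for every $\eps>0$ there is $R'$
with the following property. Starting from $x$ or from $y$, with probability at
least $1-\eps$ the process reaches $\Sigma=\Sigma(j,R')$ before time $1$, with
$|\CV|\le1$ along the way. We stop $M$ at that time and use \eqref{e:bad}, with $R$
in place of $R'$, on the exceptional event. For $\eps$ small enough this gives
\begin{equation}\label{e:section}
h(x)\le e\sup_\Sigma h+\tfrac14S_nh(y),\qquad h(y)\ge\frac1{2e}\inf_\Sigma h .
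\end{equation}

With $R'$ now fixed, let $x',y'\in\Sigma$ and apply Lemma~\ref{l:couple} with a
new parameter $\eps'$. Let $\mathcal E$ be the Girsanov density under which $Y$
solves the uncontrolled equation. As $u$ is bounded, $\mathcal E\ge1/C$ outside an
event of probability $\eps'$. Let $\mathcal G$ be the event that this holds and the
coupling succeeds. Then
\[
h(y')=\hat\E\bigl[\mathcal E\,e^{\int_0^{t_0}\CV(Y)}h(Y_{t_0})\bigr]
\ge C^{-1}e^{-2t_0}\,\hat\E_{x'}[M_{t_0};\mathcal G].
\]
We apply \eqref{e:bad} to $\mathcal G^c$, whose probability is at most $2\eps'$.
For $\eps'$ small enough, it follows that
\[
h(x')=\hat\E_{x'}M_{t_0}\le Ch(y')+\frac1{4e}S_nh(y).
\]
Combining this with \eqref{e:section} yields $h(x)\le(C+S_n/2)\,h(y)$. The
constants do not depend on $n$ or $j$, provided that $j$ is large. We fix $s_0$
accordingly. Since $\Pi\ge1$, this proves \eqref{e:goal}.
\end{proof}

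\section{The spectrum of the generator}\label{s:spectrum}

From now on all operators act on $L^2(\mu)$, and $\|\cdot\|_\ess$ denotes the
distance to the compact operators.

\subsection{Compactness and spectral gap}

\begin{lemma}\label{l:local}
If $K$ is compact and $t>0$, then $\one_K\CP_t$ is a compact operator.
\end{lemma}

\begin{proof}
The densities $p(x,\cdot)=d\CP_t(x,\cdot)/d\mu$, $x\in K$, form a compact subset of
$L^1(\mu)$. The kernel $\one_K(x)\min\{p(x,y),n\}$ is Hilbert--Schmidt. The
remainder has norm at most $1$ on $L^1(\mu)$. Its norm on $L^\infty$ tends to $0$
as $n\to\infty$, by uniform integrability. By interpolation, so does its norm on
$L^2(\mu)$.
\end{proof}

\begin{proposition}\label{p:ess}
If $k<2$, then $\CP_t$ is compact for all $t>0$. If $k=2$, then
\[
\limsup_{t\to\infty}\frac1t\log\|\CP_t\|_\ess\le-\lambda_* .
\]
\end{proposition}

\begin{proof}
Let $t,\tau>0$, and let $O$ be the complement of a compact set. By
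Lemma~\ref{l:local}, the operator $\CP_{t+\tau}-\one_O\CP_t\one_O\CP_\tau$ is
compact. Schur's test therefore gives, for every positive function $G_*$,
\begin{equation}\label{e:schur}
\|\CP_{t+\tau}\|_\ess^2\le\limsup_{x\to\infty}\frac{\CP_tG_*(x)}{G_*(x)}\cdot
\limsup_{x\to\infty}\frac{\CP_t^*G_*(x)}{G_*(x)},
\end{equation}
where $\CP_t^*$ is the adjoint in $L^2(\mu)$. We take
\[
G_*=\exp\bigl(\theta D+\lambda g_{\nu/2}(J)\bigr),\qquad \lambda=\beta_*/2,
\]
with $\theta$ small. This function is invariant under $\iota$, so \eqref{e:FK}
gives
\[
\frac{\CP_t^*G_*}{G_*}(\iota x)
=\hat\E_x\Bigl[e^{\int_0^t\CV}\,\frac{h(X_t)}{h(x)}\,\frac{G_*(X_t)}{G_*(x)}\Bigr].
\]

Apply Theorem~\ref{t:harnack} with $\delta=\theta\min\{c_*t,1\}/10$, and note that
$0\le g_\nu'\le g_{\nu/2}'$. Then replace $D$ by $\CD$, and $g_{\nu/2}(J)$ by
$s=g_{\nu/2}(\tilde J)$. By Proposition~\ref{p:energies} and \eqref{e:s}, this costs
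$O(D^{1-\alpha})$ in the exponent. The last expectation is thus at most
\[
C\sum_\pm\hat\E_x\exp\Bigl(\int_0^t|\CV|+(\theta+2\delta)\CD(X_t)
-(\theta-2\delta)\CD(x)+(\lambda\pm\delta)\bigl(s(X_t)-s(x)\bigr)\Bigr).
\]
The constant $C$ depends on $\theta$ and $\delta$, but not otherwise on $t$. The
ratio $\CP_tG_*/G_*$ obeys the same bound, with the process and the functions
$\CD,\tilde J$ associated with $\CL$. Since
$(\theta+2\delta)(1-5\delta/\theta)\le\theta-2\delta$, Lemma~\ref{l:exp} applies to
both bounds, with $\theta+2\delta$ in place of $\theta$.

If $k<2$, both factors in \eqref{e:schur} vanish. As $t$ and $\tau$ are arbitrary,
the first claim follows.

If $k=2$ and $c_*t\ge1$, then $\delta=\theta/10$ does not depend on $t$. Each factor
is at most $C_\theta e^{r(\theta)t}$, where
\[
\lim_{\theta\to0}r(\theta)=\Gamma\kappa(T_*\lambda^2-\lambda)=-\lambda_* .
\]
We let $t\to\infty$ and then $\theta\to0$.
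\end{proof}

\subsection{Presence of essential spectrum}

In this subsection $k\ge2$, and we set $\lambda_*=0$ if $k>2$. The next proposition
produces pointwise subsolutions, so that no estimate on $\rho$ is needed.

\begin{proposition}\label{p:sub}
For every $\eps>0$ there are nonzero, continuous, compactly supported functions
$f_j\ge0$, whose supports leave every compact set as $j\to\infty$, such that
$\CP_tf_j\ge e^{-(\lambda_*+\eps)t}f_j$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $\CD$ and $\tilde J$ be associated with $\CL$. For $L\ge1$, the function
$\psi(r)=e^{\beta_*r/2}\bigl(1+2\cos(r/L)\bigr)$ satisfies $\psi(0)>0$,
$\psi(\pm\pi L)<0$, and
\begin{equation}\label{e:psi}
T_*\psi''-\psi'=-\Bigl(\frac1{4T_*}+\frac{T_*}{L^2}\Bigr)\psi
+\frac{T_*}{L^2}e^{\beta_*r/2}.
\end{equation}
Set $\lambda_j=\Gamma\kappa j^\nu\bigl(\frac1{4T_*}+\frac{T_*}{L^2}\bigr)$. We fix
$L$ so that $\lambda_j\le\lambda_*+\eps$ for all large $j$.

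By Proposition~\ref{p:energies}, $\CL\CD^m\le C_m-\frac12cm\CD^m$ with $c$
independent of $m$. We can therefore fix $m\ge12k$ such that
$(\CL+\lambda_j)\CD^m\le C_m$ for all $j\ge1$. On the bounded open set
\[
O_j=\{|\tilde J-j|<\pi L,\ \CD<j^{1/4k}\},
\]
consider
\[
\phi_j=\psi(\tilde J-j)-\Gamma T_*\,\psi''(\tilde J-j)\,\Xi-j^{-2}\CD^m .
\]
For large $j$, the set $O_j$ lies in $\CB$. On it, $\Lambda=j^\nu(1+o(1))$,
$\Xi=o(1)$ and $\nabla\Xi=0$. By \eqref{e:small}, negligible functions are
$o(j^\nu)$ there. Lemma~\ref{l:ident} and Proposition~\ref{p:energies} give
\[
\CL\phi_j=\Gamma\kappa j^\nu\,(T_*\psi''-\psi')(\tilde J-j)-j^{-2}\CL\CD^m+o(j^\nu).
\]
Since $\nu>-1$, it follows from \eqref{e:psi} that $(\CL+\lambda_j)\phi_j\ge0$ on
$O_j$ for large $j$.

Moreover, $\phi_j<0$ on $\partial O_j$, while $\phi_j>0$ at points where
$\tilde J=j$ and $\CD=O(1)$. Set $f_j=\one_{O_j}\max\{\phi_j,0\}$. The claim follows
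from It\^o's formula, stopped at the exit time from $\{f_j>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spectrum}]
We use two standard facts \cite[Theorem~II.4.29 and Corollary~IV.2.11]{EN00}.
First, a strongly continuous semigroup that is compact for all $t>0$ has a
generator with compact resolvent. Second, let
$\omega_\ess=\lim t^{-1}\log\|\CP_t\|_\ess$. For every $r>\omega_\ess$, the spectrum
of the generator in $\{\operatorname{Re}z\ge r\}$ consists of finitely many
eigenvalues of finite algebraic multiplicity. The growth bound of the semigroup is
the maximum of $\omega_\ess$ and the spectral bound.

Proposition~\ref{p:ess} now gives part~1. It also gives
\begin{equation}\label{e:incl}
\sigma_e(\CL)\subset\{\operatorname{Re}z\le-\lambda_*\}
\end{equation}
for $k=2$. For $k>2$, \eqref{e:incl} holds because $\CP_t$ is a contraction.

If $\|\CP_tf\|=\|f\|$, then $f$ has zero variance under $\CP_t(x,\cdot)$ for almost
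every $x$. These measures are equivalent to $\mu$, so $f$ is constant. Hence $\CL$
has no eigenvalue on the imaginary axis when restricted to functions of mean zero.
For $k\le2$ we have $\omega_\ess<0$, and the exponential decay follows.

It remains to show that $-\lambda_*\in\sigma_e(\CL)$ when $k\ge2$. Let
$\CR=(1-\CL)^{-1}$. The functions of Proposition~\ref{p:sub} satisfy
$\CR^nf_j\ge(1+\lambda_*+\eps)^{-n}f_j$, and $f_j/\|f_j\|$ tends weakly to $0$.
Therefore $\|\CR^n\|_\ess\ge(1+\lambda_*)^{-n}$. So the set of $\varrho$ for which
$\varrho-\CR$ is not Fredholm has a point of maximal modulus with
$|\varrho|\ge(1+\lambda_*)^{-1}$.

At this point $\varrho-\CR$ is not even semi-Fredholm. Indeed, the index is locally
constant on semi-Fredholm operators, and it is finite at all points of larger
modulus. Set $z=1-1/\varrho$. Since $\varrho-\CR=\varrho\,(z-\CL)\CR$, we have
$z\in\sigma_e(\CL)$ and $|1-z|\le1+\lambda_*$. Together with \eqref{e:incl}, this
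forces $z=-\lambda_*$.
\end{proof}

\end{document}
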